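\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cosmological interpretation of quantum mechanics for entangled observers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this article is to extend the cosmological interpretation of quantum mechanics to the entangled states of a quantum field in an open FLRW universe. We show that the Reeh-Schlieder property gives probability zero to every infinite list of results, so that wave function collapse is avoided without any independence assumption. Then, for the Bunch-Davies vacuum of a scalar field of mass $m$ and arbitrary local experiments, we bound the probability of any list of $N$ results by $e^{-cN}$, $e^{-cN\log\log N/\log N}$ or $e^{-cN^{\Delta}\log N}$ with $\Delta<1$, according to whether $m^2$ is above, equal to or below $2H^2$. These three orders are optimal, and so is the order in $N$ that we obtain for deviations from the Born rule.
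\end{abstract}

\section{Introduction}

In the cosmological interpretation of quantum mechanics, probabilities refer to the infinitely many copies of an observer contained in an open Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) bubble \cite{Aguirre11,Coleman80,Moulay15}. The copies are described by a product vector
\begin{equation}\label{product}
\left|\Psi_1\right\rangle\otimes\left|\Psi_2\right\rangle\otimes\cdots
\end{equation}
Aguirre and Tegmark showed that the frequency of a result among $N$ copies then differs from its Born probability by more than $\eta$ with probability at most $2e^{-2\eta^2N}$ \cite{Aguirre11}. Moulay made \eqref{product} time-dependent by means of the particle horizon, and proved that each infinite list of results has probability zero \cite[Proposition 2]{Moulay15}. Following him, we call this property the avoidance of wave function collapse. Both proofs use the independence of the copies. However, the vacuum of a quantum field is entangled between distant regions \cite{Reeh61,Strohmaier02}, and in an open universe a light field has supercurvature modes with very long-range correlations \cite{Sasaki95}.

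Our first goal is to remove the product assumption. We prove that collapse is avoided for invariant Reeh-Schlieder states, interacting or not. We also prove that a meta-observer cannot predict all the results, even by measuring the rest of the universe.

Our second and main goal is to find how fast the probability of a list of $N$ results decreases in the Bunch-Davies vacuum. For every experiment without a certain result, every separated placement of the observers and all large $N$, this probability is at most
\begin{equation}\label{rates}
\begin{cases}
\exp(-cN) & \text{if } m^2>2H^2,\\
\exp(-cN\log\log N/\log N) & \text{if } m^2=2H^2,\\
\exp(-cN^{\Delta}\log N) & \text{if } 0<m^2<2H^2,
\end{cases}
\end{equation}
where $H$ is the Hubble rate during inflation and $\Delta=\frac32-\sqrt{\frac94-\frac{m^2}{H^2}}$. Each order is attained. In particular, the exponential estimates which hold for \eqref{product} are false when $m^2\le 2H^2$.

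Concentration inequalities for correlated quantum states are known for spin systems with a finite correlation length or in suitable Gibbs states \cite{Anshu16,DePalma22}. Here each observer has infinitely many degrees of freedom, and the number of observers at distance $r$ can grow faster than the correlations decay. For classical Gaussian fields on Euclidean space, the probability of staying positive has an exponent given by a capacity times a logarithm \cite{Bolthausen95,Feldheim26}. We borrow from these works the strategy of separating the long-range part of the field and decoupling the remainder, as well as the method for the lower bound. The classical decoupling inequality \cite{Klein82} applies only to functions of commuting Gaussian variables. We replace it by an inequality for arbitrary elements of the local algebras, which is new to our knowledge.

Section \ref{Sec Time} describes the observers and the state. Section \ref{Sec Born} contains the decoupling inequality and the Born rule. Wave function collapse is treated in Section \ref{Sec Collapse}.

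\section{Time-dependent quantum states}\label{Sec Time}

Let us write the metric as $ds^2=dt^2-a(t)^2d\Sigma^2$, where $d\Sigma^2$ is the metric of the hyperbolic space $\mathbb{H}^3$ of curvature $-1$. Let $t_0$ be the end of inflation. A comoving laboratory of radius $\rho$ centred at $x$ can be influenced, up to time $t_f$, only by the ball $B(x,R)$ of the slice $t=t_0$, where
\begin{equation}
R=\rho+\int_{t_0}^{t_f}\frac{dt}{a(t)}.
\end{equation}
As in \cite{Moulay15}, the particle horizon thus fixes the system attached to an observer.

We use the usual framework of local quantum physics \cite{Haag96}. Each open set $U$ of the slice has a von Neumann algebra $\mathcal{M}(U)$, which increases with $U$, and the algebras of disjoint sets commute. The isometries of $\mathbb{H}^3$ act by unitaries which fix the vector $\Omega$ of the state $\omega$. The evolution after $t_0$ may be any causal evolution. In the Heisenberg picture, an \emph{experiment} performed between $t_0$ and $t_f$ at the origin $o$ is then a family
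\begin{equation}
E_0,\dots,E_K\in\mathcal{M}(B(o,R)),\qquad E_k\ge0,\qquad \sum_kE_k=1 .
\end{equation}
An operator between $0$ and $1$ is called an effect. A result $k$ may be a whole history of measurements, and the result $0$ may be used to mean that no copy of the observer is present.

We call points $x_1,x_2,\dots$ \emph{separated} if their distances satisfy $d_{ij}>2R+1$. We choose isometries $g_j$ with $g_jo=x_j$ and denote by $E_k^j$ the transported effects. The probability of a list of results is
\begin{equation}\label{law}
\mathbb{P}(k_1,\dots,k_N)=\omega\big(E^1_{k_1}\cdots E^N_{k_N}\big).
\end{equation}
The positive constants $c$ and $C$ below may depend on the state and on $R$, but never on $N$ or on the positions.

Let us specialize to a scalar field $\phi$ with conjugate momentum $\Pi$. For $f\in C_c^\infty(\mathbb{H}^3,\mathbb{R}^2)$, put $\Phi(f)=\phi(f_1)+\Pi(f_2)$ and $W(f)=e^{i\Phi(f)}$, with $[\Phi(f),\Phi(g)]=i\sigma(f,g)$. The algebra $\mathcal{M}(U)$ is generated by the $W(f)$ with $f$ supported in $U$. A state is quasi-free if
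\begin{equation}
\omega(W(f))=e^{-\mu(f,f)/2},
\end{equation}
where the covariance $\mu$ is a real symmetric distribution. We say that an invariant covariance has \emph{decay rate} $\Delta>0$ if, beyond some distance, its kernel is a smooth function of the distance $r$ which is $O(e^{-\Delta r})$ together with each of its derivatives. For smooth $\chi:\mathbb{H}^3\to\mathbb{R}^2$, we define the displacement automorphism by $D_\chi W(f)=e^{i\int\chi\cdot f}W(f)$.

Suppose that $a=H^{-1}\sinh Ht$ for $t\le t_0$, and let $m^2>0$ be the effective squared mass. The Bunch-Davies two-point function at spacelike separation is
\begin{equation}\label{BD}
\frac{H^2}{16\pi^2}\,\Gamma(\tfrac32-\nu)\Gamma(\tfrac32+\nu)\,{}_2F_1\Big(\tfrac32-\nu,\tfrac32+\nu;2;\frac{1-u}{2}\Big),
\qquad \nu=\sqrt{\frac94-\frac{m^2}{H^2}},
\end{equation}
where $u=ss'\cosh r-\cosh Ht\cosh Ht'$, $s=\sinh Ht$ and $s'=\sinh Ht'$. We put $\Delta=\frac32-\nu\in(0,1]$ if $m^2\le2H^2$. If $m^2>2H^2$, we fix any $\Delta$ with $1<\Delta<\frac32-\mathrm{Re}\,\nu$. The convergent expansion of \eqref{BD} at large $u$ can be differentiated term by term, and shows that $\mu$ has decay rate $\Delta$.

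For $\Delta\le1$ we need a decomposition $\mu=\mu_0+\kappa$, in which $\kappa$ is a classical covariance and
\begin{equation}
\mu_0(f,f)=\langle f,M(\hat p)f\rangle_{L^2},\qquad \hat p=\sqrt{-\nabla^2-1},
\end{equation}
for positive real $2\times2$ matrices $M(p)$.

First, let $\Delta<1$. Sasaki, Tanaka and Yamamoto showed that the two-point function is the sum of a continuum part and of the supercurvature term
\begin{equation}\label{super}
c_\Delta\,(ss')^{-\Delta}\,\frac{\sinh((1-\Delta)r)}{\sinh r},\qquad c_\Delta=\frac{H^2\,\Gamma(\Delta)\Gamma(\frac32-\Delta)}{4\pi^{5/2}},
\end{equation}
see \cite[(2.25) and (4.1)]{Sasaki95}. These two parts define $\mu_0$ and $\kappa$. The function of $r$ in \eqref{super} is proportional to a spherical function of the complementary series, so $\kappa$ is smooth and positive semidefinite. The function \eqref{BD} equals $c_\Delta(2u)^{-\Delta}+O(u^{-1-\Delta})$. Its leading term at large $r$ is therefore that of \eqref{super}, and $\mu_0$ has decay rate $\min(1+\Delta,2-\Delta)>1$.

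The two normalized continuum modes with given quantum numbers have the form $\alpha_\pm v+\beta_\pm\bar v$, where $v$ is a normalized Legendre solution. From \cite[(2.21) and (2.22)]{Sasaki95} we get
\begin{equation}
\sum_\pm|\beta_\pm|^2=\frac1{e^{2\pi p}-1},\qquad
\Big|\sum_\pm\alpha_\pm\bar\beta_\pm\Big|^2=\frac{\sin^2\pi\Delta}{4\sinh^2\pi p\,(\sinh^2\pi p+\sin^2\pi\Delta)}.
\end{equation}
Hence
\begin{equation}\label{det1}
\det M=\Big(\frac12+\sum_\pm|\beta_\pm|^2\Big)^2-\Big|\sum_\pm\alpha_\pm\bar\beta_\pm\Big|^2
=\frac14\Big(1+\frac1{\sinh^2\pi p+\sin^2\pi\Delta}\Big),
\end{equation}
in agreement with the entanglement spectrum found in \cite[(3.17)]{Maldacena13}.

Now let $\Delta=1$, which is the conformal case. We use the canonical pair formed by $\psi=a\phi$ and its conformal time derivative. The state is thermal in these variables \cite{Maldacena13,Sasaki95}, with matrix $\frac12\coth(\pi p)\,\mathrm{diag}(1/p,p)$. There is no supercurvature mode, but we can take for $\kappa$ the positive multiplier $\mathrm{diag}\big(2/(p\sinh4\pi p),0\big)$. A multiplier $F(\hat p)$ has kernel $(2\pi^2\sinh r)^{-1}\int_0^\infty F(p)\,p\sin(pr)\,dp$. So the $\psi\psi$ kernels of $\mu$ and $\kappa$ are respectively
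\begin{equation}
\frac{\coth(r/2)}{8\pi^2\sinh r}\qquad\text{and}\qquad\frac{\tanh(r/8)}{8\pi^2\sinh r}.
\end{equation}
The other nonzero entry of $\mu$ has decay rate $2$. Thus $\mu_0=\mu-\kappa$ has decay rate $5/4$, and
\begin{equation}\label{det2}
\det M=\frac14\coth\pi p\,\Big(\coth\pi p-\frac4{\sinh4\pi p}\Big)=\frac14\Big(1+\frac2{\cosh2\pi p}\Big).
\end{equation}

In both cases $\det M>1/4$, so $\mu_0$ defines a quasi-free state $\omega_0$. Let us write $\sqrt{\det M}=\frac12\coth(h/2)$. By \eqref{det1} and \eqref{det2}, we have $0<h(p)\le C(1+p)$. The state $\omega_0$ is the thermal state at inverse temperature $1$ for the one-particle Hamiltonian $h(\hat p)$, with one-particle squared norm $\langle f,Mf/\sqrt{\det M}\rangle$. For such a state, the relative entropy of the coherent excitation by $W(f)$ equals its mean excitation energy \cite[Section 2.2]{Bostelmann22}, namely
\begin{equation}
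\langle f,h\tanh(h/2)Mf\rangle\le C\,\mu_0(f,-\nabla^2f).
\end{equation}
As $\mu_0$ is a distribution, the right-hand side is bounded by a squared Sobolev norm when $f$ is supported in a fixed ball. Finally, for compactly supported $\chi$, the automorphism $D_\chi$ is implemented by $W(f)$ with $f=(\chi_2,-\chi_1)$. We have obtained the following result.

\begin{proposition}\label{Prop State}
The Bunch-Davies covariance has decay rate $\Delta$. If $0<m^2\le2H^2$, it can be written $\mu=\mu_0+\kappa$ with the following properties.
\begin{enumerate}
\item[(i)] The kernel $\kappa$ is smooth, invariant and positive semidefinite, with decay rate $\Delta$. Its $\phi\phi$ entry is at least $ce^{-\Delta r}$ for all $r\ge0$.
\item[(ii)] The form $\mu_0$ is the covariance of an invariant quasi-free state $\omega_0$ with a decay rate larger than $1$.
\item[(iii)] There is a Hilbertian Sobolev norm $\|\cdot\|$ such that the relative entropy satisfies $S(\omega_0\circ D_{\chi'}\,\|\,\omega_0\circ D_\chi)\le C\|\chi-\chi'\|^2$ for all smooth $\chi,\chi'$ supported in $B(o,R+1)$.
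\end{enumerate}
\end{proposition}

\section{Born rule}\label{Sec Born}

In this section, $\omega$ is any invariant quasi-free state with a decay rate $\Delta>0$. We first prove that weakly correlated observers behave almost independently, with an error per observer which does not grow with their number.

We fix a smooth function $\theta$ with compact support in $B(o,R+1)$ and equal to $1$ on $B(o,R)$. If $d_{ij}$ exceeds a large constant $r_1$, then $\theta(x)\theta(y)\mu(g_ix,g_jy)$ is smooth and each of its derivatives is $O(e^{-\Delta d_{ij}})$. We expand it in a double real Fourier series in a coordinate cube. The coefficients are bounded by $e^{-\Delta d_{ij}}$ times a rapidly decreasing sequence.

Pairing a test function with $\theta$ times a Fourier mode is a functional of the form $\sigma(u,\cdot)$, where $u$ is a test function and $\mu(u,u)$ grows at most polynomially with the frequency. We share each coefficient equally between its two factors. This gives countably many test functions $u_{e,i}$ and $u_{e,j}$ such that
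\begin{equation}\label{nuclear}
\mu(f_i,f_j)=\sum_e\sigma(u_{e,i},f_i)\,\sigma(u_{e,j},f_j)
\end{equation}
for all $f_i$ supported in $B(x_i,R)$ and $f_j$ supported in $B(x_j,R)$, and
\begin{equation}\label{weights}
\sum_e\mu(u_{e,i},u_{e,i})\le w_{ij},\qquad\sum_e\mu(u_{e,j},u_{e,j})\le w_{ij},\qquad w_{ij}=C_0e^{-\Delta d_{ij}}.
\end{equation}
We enlarge $C_0$ so that $w_{ij}>1$ whenever $d_{ij}\le r_1$. We regard each index $e$ as an edge joining $i$ and $j$.

Let $I$ be a finite set of observers such that
\begin{equation}\label{weak}
\sum_{i\in I,\,i\ne j}w_{ij}\le\varepsilon\le\frac1{16}\qquad\text{for all } j\in I.
\end{equation}
Then \eqref{nuclear} holds for every pair in $I$. The derivations $\delta_u=i[\Phi(u),\cdot\,]$ satisfy $\delta_uW(f)=-i\sigma(u,f)W(f)$, so they commute on finite combinations of Weyl operators. For such a combination $A_j$, localized in $B(x_j,R)$, and for a finitely supported family of integers $n_e\ge0$, we define
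\begin{equation}
T_j(n)=\omega\Big(\prod_{e\ni j}\frac{\delta_{u_{e,j}}^{\,n_e}}{\sqrt{n_e!}}\;A_j\Big).
\end{equation}
We have
\begin{equation}
\omega\Big(\prod_jW(f_j)\Big)=\prod_j\omega(W(f_j))\prod_{i<j}e^{-\mu(f_i,f_j)}.
\end{equation}
We insert \eqref{nuclear} and expand the exponentials, which gives an absolutely convergent series. By multilinearity,
\begin{equation}\label{expansion}
\omega\Big(\prod_{j\in I}A_j\Big)=\sum_n\prod_{j\in I}T_j(n).
\end{equation}

Each variable $n_e$ occurs in exactly two tensors $T_j$. By the Cauchy-Schwarz inequality, summing two tensors over their common variables gives a tensor whose $\ell^2$ norm is at most the product of their norms. Repeating this operation, as in Finner's inequality \cite{Finner92}, we bound the modulus of \eqref{expansion} by $\prod_j\|T_j\|_2$. The norm of $T_j$ is taken over the variables $n_e$ with $e\ni j$.

It remains to estimate this norm when $\|A_j\|\le1$. Put $s_u=\mu(u,u)^{1/2}$. Wick's formula gives
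\begin{equation}
\|\Phi(u_1)\cdots\Phi(u_l)\Omega\|^2\le(2l-1)!!\prod_{b=1}^ls_{u_b}^2\le2^ll!\prod_{b=1}^ls_{u_b}^2 .
\end{equation}
A $k$-fold commutator is a sum of $2^k$ terms, each with $l$ fields on the left of $A_j$ and $k-l$ on its right for some $l$. As $l!(k-l)!\le k!$, we get
\begin{equation}
|\omega(\delta_{u_1}\cdots\delta_{u_k}A_j)|^2\le8^kk!\prod_{b=1}^ks_{u_b}^2 .
\end{equation}
The multinomial formula, \eqref{weights} and \eqref{weak} now give
\begin{equation}
\|T_j\|_2^2\le|\omega(A_j)|^2+\sum_{k\ge1}\Big(8\sum_{e\ni j}s_{u_{e,j}}^2\Big)^k\le|\omega(A_j)|^2+16\varepsilon .
\end{equation}
By Kaplansky's density theorem, every contraction of $\mathcal{M}(B(x_j,R))$ is a strong limit of contractions of the kind considered. This proves the decoupling inequality.

\begin{proposition}\label{Prop Decoupling}
Under condition \eqref{weak}, all $A_j\in\mathcal{M}(B(x_j,R))$ with $\|A_j\|\le1$ satisfy
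\begin{equation}
\Big|\omega\Big(\prod_{j\in I}A_j\Big)\Big|^2\le\prod_{j\in I}\big(|\omega(A_j)|^2+16\varepsilon\big).
\end{equation}
\end{proposition}

To apply it to an arbitrary separated family, we need to count close pairs. The estimate is the continuous analogue of a known one for trees \cite{Naor10}. Put
\begin{equation}
\lambda_N=\sum_{n=1}^Nn^{-\Delta}.
\end{equation}
This quantity is bounded if $\Delta>1$, of order $\log N$ if $\Delta=1$, and of order $N^{1-\Delta}$ if $\Delta<1$.

We use the upper half-space model, with points $(y,z)\in\mathbb{R}^2\times(0,\infty)$, and order the observers by their height $z$. We move a given observer to $(0,1)$ by a translation and a dilation, which preserve this order. The balls of radius $1/2$ around the later observers within distance $r$ of it are disjoint. They lie in the set
\begin{equation}
\{z\ge1/2,\ |y|^2\le2z\cosh(r+1)\},
\end{equation}
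whose volume for the measure $z^{-3}dy\,dz$ is $4\pi\cosh(r+1)$. There are therefore at most $Ce^r$ such observers, and the $n$-th nearest later observer is at distance at least $\log(n/C)$. Counting each pair from its earlier member, we obtain
\begin{equation}\label{pairs}
\sum_{i\ne j}e^{-\Delta d_{ij}}\le CN\lambda_N .
\end{equation}

Now let $F_j\in\mathcal{M}(B(x_j,R))$ be arbitrary effects. Let $Y_j\in\{0,1\}$ indicate whether the result with effect $F_j$ occurs, and let $p_j=\omega(F_j)$. We fix $0<\eta\le1$ and put $\varepsilon=\eta^2/480$. By \eqref{pairs}, $\sum_{i\neq j}w_{ij}\le LN$ with $L=C\lambda_N\ge1$. We discard the observers $j$ with $\sum_{i\ne j}w_{ij}>2L/\eta$, of which there are at most $\eta N/2$.

We divide the remaining observers into $J=\lceil2L/(\eta\varepsilon)\rceil$ classes so as to minimize the total weight inside the classes \cite{Lovasz66}. The weight between an observer and its own class is then at most its average weight to the $J$ classes, since otherwise moving it would lower the total. Thus every class $I$ satisfies \eqref{weak}.

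We apply Proposition \ref{Prop Decoupling} to $A_j=e^{-\eta}\big(1+(e^\eta-1)F_j\big)$, for which $\omega(A_j)\ge e^{-1}$. Together with Hoeffding's lemma $\mathbb{E}\,e^{\eta(Y_j-p_j)}\le e^{\eta^2/8}$, this gives
\begin{equation}
\mathbb{E}\exp\Big(\eta\sum_{j\in I}(Y_j-p_j)\Big)\le\exp\Big(|I|\Big(\frac{\eta^2}8+8e^2\varepsilon\Big)\Big)\le e^{\eta^2|I|/4}.
\end{equation}
Let $Z$ be the sum of the $Y_j-p_j$ over all the classes. H\"older's inequality, used as in \cite{Janson04}, gives $\mathbb{E}\,e^{\eta Z/J}\le e^{\eta^2N/(4J)}$. If the sum over all $N$ observers is at least $\eta N$, then $Z\ge\eta N/2$. By Markov's inequality, this has probability at most $e^{-\eta^2N/(4J)}$. Since $J\le C\lambda_N/\eta^3$, we have the following result.

\begin{proposition}\label{Prop Born}
In an invariant quasi-free state with decay rate $\Delta$, for all separated observers, all effects $F_j$ and all $0<\eta\le1$,
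\begin{equation}\label{Born}
\mathbb{P}\Big(\frac1N\sum_{j=1}^N(Y_j-p_j)\ge\eta\Big)\le\exp\Big(-c\,\eta^5\frac N{\lambda_N}\Big).
\end{equation}
The constant $c$ does not depend on the effects or on $\eta$.
\end{proposition}

Replacing $F_j$ by $1-F_j$ gives the same bound for negative deviations. By the Borel-Cantelli lemma, along any fixed infinite separated sequence, the frequency of the result $k$ tends almost surely to $\omega(E_k)$. Its frequency among the copies which are present tends to $\omega(E_k)/(1-\omega(E_0))$, provided that $\omega(E_0)<1$.

\section{Wave function collapse}\label{Sec Collapse}

We begin with a general invariant state, which need not be quasi-free. Let $\mathcal{N}$ be the algebra of the exterior of the closed ball of centre $o$ and radius $R+1$. For $1\le k\le K$, the effect $A_k=1-E_0-E_k$ corresponds to a copy which is present and does not see $k$. We assume that
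\begin{equation}\label{positivity}
\omega(A_kb)>0\quad\text{for all } 1\le k\le K \text{ and all positive } b\in\mathcal{N} \text{ with }\omega(b)>0 .
\end{equation}

This holds in the product setting of \cite{Moulay15}, where $\omega(A_kb)=\omega(A_k)\omega(b)$. It also holds if $\mathcal{M}(B(o,R))$ is a factor, at least two of $E_1,\dots,E_K$ are nonzero, and $\Omega$ has the Reeh-Schlieder property of being cyclic for the algebra of every ball. Indeed, the product of a nonzero element of a factor and a nonzero element of its commutant is nonzero, so $A_kb$ is positive and nonzero. It commutes with the algebra of a small ball in the shell between the radii $R$ and $R+1$. Cyclicity for that ball then gives $A_kb\,\Omega\ne0$.

For $0<\eta\le1$, the set of $b\in\mathcal{N}$ with $0\le b\le1$ and $\omega(b)\ge\eta$ is compact in the weak operator topology. By \eqref{positivity}, all the $\omega(A_kb)$ are bounded below on this set by some $\gamma(\eta)>0$.

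Consider a meta-observer who makes any measurement with finitely many results outside the closed balls of radius $R+1$ around $x_1,\dots,x_N$. In round $j$, he is told the results of the observers $1,\dots,j-1$ and predicts a value in $\{1,\dots,K\}$. He makes a mistake if the result of observer $j$ is neither $0$ nor this value. Let $q_j$ be the probability of no mistake in the first $j$ rounds. Let $b_{j,k}$ be the effect of the event that no mistake occurred before round $j$ and that the prediction is $k$.

The effect $b_{j,k}$ belongs to the exterior algebra of observer $j$, and $\sum_k\omega(b_{j,k})=q_{j-1}$. If $q_N\ge\eta$, then for each $j\le N$ some $k$ has $\omega(b_{j,k})\ge\eta/K$. By invariance,
\begin{equation}
q_{j-1}-q_j=\sum_{k=1}^K\omega(A^j_kb_{j,k})\ge\gamma(\eta/K),
\end{equation}
so that $N\le1/\gamma(\eta/K)$. One possible strategy is to predict that the successive copies see the successive terms of a prescribed sequence. We thus obtain an extension of \cite[Proposition 2]{Moulay15}.

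\begin{proposition}\label{Prop General}
Under condition \eqref{positivity}, the probability that a meta-observer makes no mistake in $N$ rounds tends to zero, uniformly over separated placements and strategies. In particular, along an infinite separated sequence, the results of the copies coincide with any prescribed sequence with probability zero.
\end{proposition}

We now look for the rate in the Bunch-Davies vacuum. Let $F_j$ be effects with $\omega(F_j)\le1-\delta$, where $\delta>0$. From here on, constants may also depend on $\delta$. Proposition \ref{Prop Born} with $\eta=\delta$ gives
\begin{equation}\label{first}
\omega(F_1\cdots F_N)\le\exp(-c\,N/\lambda_N).
\end{equation}
We will see that this is optimal for $\Delta>1$. For $\Delta\le1$, we prove that the exponent can be multiplied by $\log(1+\lambda_N)$.

By Kaplansky's theorem, after halving $\delta$, we may assume that $F_j$ belongs to the Weyl $C^*$-algebra of $B(x_j,R)$. Let $\chi$ be the smooth centred Gaussian field with covariance $\kappa$. Evaluating on Weyl operators shows that
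\begin{equation}\label{mixture}
\omega=\mathbb{E}\,[\omega_0\circ D_\chi].
\end{equation}
We put
\begin{equation}
\chi_j=\theta\,(\chi\circ g_j),\qquad \tau=\mathbb{E}\|\chi_j\|^2,\qquad G_j(\chi)=1-\omega_0(D_\chi F_j),
\end{equation}
with the norm of Proposition \ref{Prop State}. The number $\tau$ is finite and independent of $j$, and $G_j$ depends only on $\chi_j$.

First, we show that a displacement cannot make a result too certain. We have $0\le G_j\le1$ and $\mathbb{E}\,G_j\ge\delta$, so $G_j\ge\delta/2$ with probability at least $\delta/2$. Moreover, $\|\chi_j\|^2>4\tau/\delta$ with probability at most $\delta/4$. There is therefore a configuration $\chi'$ with $G_j(\chi')\ge\delta/2$ and $\|\chi'_j\|^2\le4\tau/\delta$.

Relative entropy does not increase under the two-valued measurement defined by $F_j$ \cite{Ohya93}. With Proposition \ref{Prop State}(iii) and the invariance of $\omega_0$, this gives
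\begin{equation}
G_j(\chi')\log\frac1{G_j(\chi)}-\log2\le C\|\chi_j-\chi'_j\|^2 .
\end{equation}
Hence, for every smooth $\chi$,
\begin{equation}\label{noise}
G_j(\chi)\ge\exp\big(-C(1+\|\chi_j\|^2)\big).
\end{equation}

Next, we show that large displacements at most sites are unlikely. The vectors $\chi_j$ are jointly Gaussian in the Sobolev space. By Proposition \ref{Prop State}(i), the covariance operator between $\chi_i$ and $\chi_j$ has norm at most $Ce^{-\Delta d_{ij}}$, including when $i=j$. By \eqref{pairs}, there is a set $I$ of at least $N/2$ observers for which the row sums of these norms are at most $\Lambda=C\lambda_N$.

The covariance operator $Q$ of $(\chi_j)_{j\in I}$ has trace $\tau|I|$, and $\|Q\|\le\Lambda$ by the Schur test. Therefore
\begin{equation}
\mathbb{E}\exp\Big(\frac1{4\Lambda}\sum_{j\in I}\|\chi_j\|^2\Big)=\det\Big(1-\frac Q{2\Lambda}\Big)^{-1/2}\le\exp\Big(\frac{\tau|I|}{2\Lambda}\Big).
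\end{equation}
For every $y>0$, it follows that
\begin{equation}\label{tail}
\mathbb{P}\Big(\sum_{j\in I}\|\chi_j\|^2\ge(2\tau+y)|I|\Big)\le\exp\Big(-\frac{yN}{8\Lambda}\Big).
\end{equation}

Outside this event, at least $N/4$ observers have $\|\chi_j\|^2\le2(2\tau+y)$. By \eqref{noise}, there is a constant $C_1$ such that
\begin{equation}
\frac1N\sum_{j=1}^NG_j(\chi)\ge\eta,\qquad\text{where }\eta=\tfrac14e^{-C_1(1+y)}.
\end{equation}
We apply Proposition \ref{Prop Born} to the state $\omega_0$ and the effects $D_\chi F_j$. The decay rate of $\omega_0$ exceeds $1$, so the corresponding sum $\lambda_N$ is bounded and
\begin{equation}
\omega_0\big(D_\chi(F_1\cdots F_N)\big)\le e^{-c\eta^5N}.
\end{equation}
We choose $y=\log(1+\lambda_N)/(10C_1)$. Then
\begin{equation}
\eta^5=c\,(1+\lambda_N)^{-1/2}\ge c'\log(1+\lambda_N)/\lambda_N .
\end{equation}
Combining this with \eqref{mixture} and \eqref{tail}, we find
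\begin{equation}\label{upper}
\omega(F_1\cdots F_N)\le2\exp\Big(-c\,\frac{N\log(1+\lambda_N)}{\lambda_N}\Big).
\end{equation}
For $\Delta>1$, this inequality is already contained in \eqref{first}.

Finally, we prove that the dependence on $N$ in \eqref{Born} and \eqref{upper} cannot be improved. Each observer records the sign of $X_j=\phi(f\circ g_j^{-1})$, where $f\ge0$ is a fixed nonzero radial test function supported in $B(o,R)$. The $X_j$ commute and form a centred Gaussian vector with a common variance $v>0$. Each sign has Born probability $1/2$. If $\Delta>1$, we let all the distances tend to infinity. The $X_j$ become independent and the probability of $N$ positive signs tends to $2^{-N}$, which proves both assertions in this case.

Let $\Delta\le1$ and $n=\lceil\sqrt N\rceil$. We consider the $n^2$ points $(b\mathbf{j},1)$ of the upper half-space, with $\mathbf{j}\in\{1,\dots,n\}^2$ and $b$ a constant large enough for them to be separated. The observers are any $N$ of these points. We have $2\cosh d_{ij}=2+b^2|\mathbf{i}-\mathbf{j}|^2$.

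Let $\kappa_{ij}$ be the contribution of $\kappa$ to the covariance of $X_i$ and $X_j$. Each point of the grid is a corner of a subgrid with at least $n/2$ points per side. So Proposition \ref{Prop State}(i) and \eqref{pairs} give
\begin{equation}
\sum_i\kappa_{ij}\ge c\sum_{0\le l<n/2}\frac{2l+1}{(1+2l^2)^{\Delta}}\ge c_1\lambda_N,\qquad\sum_{i,j}\kappa_{ij}\le CN\lambda_N .
\end{equation}
For $y>0$, the vector $\zeta$ with components $\zeta_j=y(c_1\lambda_N)^{-1}\sum_i\kappa_{ij}$ satisfies $\zeta_j\ge y$. The covariance matrix of $X$ dominates $(\kappa_{ij})$, so the squared Cameron-Martin norm of $\zeta$ is at most $Cy^2N/\lambda_N$. For every symmetric Borel set $\mathcal{S}$, the Cameron-Martin formula and Jensen's inequality then give
\begin{equation}\label{shift}
\mathbb{P}(X\in\zeta+\mathcal{S})\ge e^{-Cy^2N/\lambda_N}\,\mathbb{P}(X\in\mathcal{S}).
\end{equation}

We use two choices of $\mathcal{S}$, and the bound $\mathbb{P}(|X_j|\ge y)\le e^{-y^2/2v}$. First, let $y^2=2v\log(1+\lambda_N)$ and let $\mathcal{S}$ be the set where $|X_j|<y$ for all $N$ observers. \v{S}id\'ak's inequality \cite{Sidak67} states that $\mathbb{P}(X\in\mathcal{S})\ge\prod_j\mathbb{P}(|X_j|<y)$. This product is at least $(1+1/\lambda_N)^{-N}\ge e^{-N/\lambda_N}$, and all $N$ signs are positive on $\zeta+\mathcal{S}$.

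Second, let $y^2=2v\log8$ and let $\mathcal{S}$ be the set where fewer than $N/4$ observers have $|X_j|\ge y$. Markov's inequality gives $\mathbb{P}(X\in\mathcal{S})\ge1/2$, and more than $3N/4$ signs are positive on $\zeta+\mathcal{S}$. Inserting these two choices in \eqref{shift} completes the proof of our main result.

\begin{proposition}\label{Prop Main}
Let $\omega$ be the Bunch-Davies vacuum with $m^2>0$, and let $\delta>0$. There is a constant $c>0$ with the following property. For every experiment with $\max_k\omega(E_k)\le1-\delta$, every separated family of $N$ observers and every list of results,
\begin{equation}
\mathbb{P}(k_1,\dots,k_N)\le2\exp\Big(-c\,\frac{N\log(1+\lambda_N)}{\lambda_N}\Big).
\end{equation}
Conversely, there are a constant $C$ and an experiment with two results $\pm$ of probability $1/2$ such that, for every $N$, some separated family satisfies
\begin{align}
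\mathbb{P}(+,\dots,+)&\ge\exp\Big(-C\,\frac{N\log(1+\lambda_N)}{\lambda_N}\Big),\\
\mathbb{P}\big(\text{the frequency of $+$ exceeds }\tfrac34\big)&\ge\exp\Big(-C\,\frac N{\lambda_N}\Big).
\end{align}
Thus the three orders in \eqref{rates} are optimal, and so is the order $N/\lambda_N$ in \eqref{Born}.
\end{proposition}

Let us remark on the scope of these results. The geometry is a fixed background, and the rates concern a field which is free until $t_0$. For general interacting states, Proposition \ref{Prop General} gives no explicit rate. The lists in Proposition \ref{Prop Main} are attached to prescribed positions, the absence of a copy being counted as a result. Moreover, as in \cite{Aguirre11,Moulay15}, all the statements concern the quantum weights \eqref{law}, whose interpretation is a separate question \cite{Caves05}. Within this framework, the avoidance of collapse and the Born frequencies survive entanglement. For a field with supercurvature modes, however, the frequencies among $N$ observers may concentrate only as fast as those among $N^{\Delta}$ independent ones.

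\end{document}
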